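\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Test}{\mathrm{Test}}

\title{Space Bounds for Finding and Deciding Graph Colorings\\ in Random-Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study graph coloring in one pass over a randomly ordered edge stream. Assadi, Sundaresan, and Yazdanyar [SODA 2026] distinguish $\chi(G)\le q$ from $\chi(G)>q^t$ in $\Ot(n^{1+1/t})$ space, and ask whether this tradeoff is optimal. We show that the answer depends on whether a coloring has to be produced.

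If it does, the tradeoff is optimal for large $q$. For all $t\ge1$ and $\varepsilon>0$ there is a constant $C$ such that, for every fixed $q\ge 2C$, coloring a $q$-colorable graph with fewer than $\lfloor q/C\rfloor^{t+1}$ colors requires more than $n^{1+1/t-\varepsilon}$ bits.

For the decision problem, the tradeoff is not optimal for any $t\ge4$. We distinguish $\chi(G)\le q$ from $\chi(G)>q^t$ using $\Ot(n^{1+1/(2^{t-1}-1)})$ bits. For fixed $q$, this lowers the gap achievable in semi-streaming space from $n^{O(1/\log\log n)}$ to polylogarithmic.
\end{abstract}

\section{Introduction}

A graph is $q$-colorable if its vertices can be split into $q$ independent sets, and the least such $q$ is its chromatic number $\chi(G)$. Approximate coloring has two standard forms. In the \emph{search} form, the input is promised to be $q$-colorable and the task is to output a proper coloring with $Q$ colors. In the \emph{decision} form, the task is only to tell $\chi(G)\le q$ from $\chi(G)>Q$.

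We consider both forms in the graph streaming model \cite{FKMSZ}, where the edges of an $n$-vertex graph are read once and the resource is memory. Throughout, the graph is arbitrary and its edges arrive in uniformly random order.

Assadi, Sundaresan, and Yazdanyar \cite{ASY} solved the decision problem for $Q=q^t$ in $\Ot(n^{1+1/t})$ space. Their repeated-sparsification method also finds a coloring with $q^t$ colors (see Lemma~\ref{lem:asy}). They complemented this with an $\Omega(n^2)$ lower bound for some $Q=\Omega(q^2)$ and constant $q$, which covers only the range $t<2$. Their Open Problem~3 asks whether the tradeoff is optimal for larger $t$, or whether better algorithms exist. They note that a lower bound for even one fixed $t$ would be interesting. We know of no earlier progress on this problem.

In Section~\ref{sec:lower}, we prove that the tradeoff is optimal for the search problem. For every fixed $t$ and $\varepsilon>0$ and all sufficiently large $q$, finding a $q^t$-coloring requires more than
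\[
 n^{1+1/t-\varepsilon}
\]
bits. The bound persists when the algorithm may use $\Omega(q^{t+1})$ colors, so it also locates, up to constant factors, the number of colors at which the exponent drops.

In Section~\ref{sec:upper}, we prove that the tradeoff is not optimal for the decision problem. For every fixed $q$ and every $t\ge3$, we distinguish $\chi(G)\le q$ from $\chi(G)>q^t$ using
\[
 \Ot\bigl(n^{1+1/(2^{t-1}-1)}\bigr)
\]
bits. This is a polynomial improvement for every fixed $t\ge4$, and it answers Open Problem~3 in the negative. Together, the two results show that finding a coloring in a random-order stream can need polynomially more space than deciding that one exists.

Some cases remain open. We do not improve the decision bound for $t\in\{2,3\}$, and we prove no lower bound for the decision problem. Our search lower bound needs $q$ to be large in terms of $t$ and $\varepsilon$.

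\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$, and $\log$ is the base-two logarithm. The number of colors $q$ is a constant, and $n$ is sufficiently large. The notation $\Ot(\cdot)$ hides factors polynomial in $\log n$. An event holds \emph{with high probability} if its probability is $1-o(1)$.

\subsection{Graphs and colorings}

Graphs are simple and have vertex set $V=[n]$. A coloring is any map from $V$ to a set of colors. A pair of vertices is \emph{monochromatic} if both get the same color, and a coloring is \emph{proper} if no edge is monochromatic. The \emph{product} of several colorings gives each vertex the tuple of its colors. An edge is monochromatic under the product exactly when it is monochromatic under every factor.

\subsection{Random-order streams}

A streaming algorithm knows $n$, but not the number of edges, and gives its output after the last edge. Its running time is unrestricted. In the lower bound, it may also consult an arbitrarily long random string at no cost.

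We generate the random order by giving each edge an independent uniform \emph{time} in $[0,1]$ and sorting by time. The algorithm does not see the times.

The next bound follows from the method of \cite{ASY}. Since we need its search form, we include a proof in Appendix~\ref{app:asy}.

\begin{lemma}\label{lem:asy}
For fixed $q\ge2$ and $t\ge1$, a one-pass random-order algorithm using $\Ot(n^{1+1/t})$ bits finds, with high probability, a proper $q^t$-coloring of any $q$-colorable graph.
\end{lemma}

\subsection{Probability and information}

Besides Chernoff bounds, we use three standard facts. Information is measured in nats.
\begin{enumerate}[label=(P\arabic*)]
\item If $X_1,\dots,X_L$ are independent given $\Xi$, then $\sum_i I(X_i;\Pi\mid\Xi)\le H(\Pi)$ \cite{CT}.
\item If an event has probability at most $e^{-y}$ under $P'$, where $y>0$, then its probability under $P$ is at most $(D(P\|P')+\ln2)/y$. This is the data-processing inequality for the indicator of the event \cite{CT}.
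\item The total variation distance between $\mathrm{Bin}(m,p)$ and $\mathrm{Poisson}(mp)$ is at most $p$ \cite{BH}.
\end{enumerate}

\section{Finding a $(q/C)^{t+1}$-Coloring}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every integer $t\ge1$ and every $0<\varepsilon\le1/t$ there is a constant $C$ with the following property. Fix $q\ge2C$. Any one-pass random-order algorithm that, on every $q$-colorable graph, outputs a proper coloring with fewer than $\lfloor q/C\rfloor^{t+1}$ colors with probability at least $2/3$ uses more than $n^{1+1/t-\varepsilon}$ bits for all large $n$.
\end{theorem}

The hard graph has $t+1$ levels, each about $n^{1/t}$ times sparser than the one before. Each of the first $t$ levels contains a hidden set of \emph{special pairs}. Very few special pairs are edges, so the graph is $q$-colorable. However, the algorithm cannot remember which of them arrived early, so it must give different colors to the ends of almost all of them. This costs a factor $\lfloor q/C\rfloor$ per level.

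Nesting hidden clusters of cliques in this way comes from the adversarial-order lower bound of \cite{ASY}. The difficulty in random order is that edges of later levels arrive from the start, and they could reveal the hidden set. We add decoy edges so that the early part of every later level looks like a plain random graph. The reason this works is familiar from sparse planted partition models \cite{MNS}: a forest says nothing about labels that are balanced along every edge.

For the rest of this section, fix
\[
 \alpha=\frac{\varepsilon}{2t+12},\qquad C=2^t(t+1)\lceil1/\alpha\rceil,\qquad k=\lfloor q/C\rfloor\ge2 .
\]
Implicit constants may depend on $t$, $\alpha$ and $k$.

We need a cluster packing graph in the sense of \cite{ASY} that is also regular. The following is the usual sphere construction of Behrend \cite{Behrend} and Ruzsa and Szemer\'edi \cite{RS}.

\begin{lemma}\label{lem:host}
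There are a set $U$ of size $\Theta(n^{1-(t+1)\alpha})$, a number $\sigma\ge n^{-\alpha}$, and a graph $R$ on $[k]\times U$ such that:
\begin{enumerate}[label=(\roman*)]
\item each \emph{side} $\{a\}\times U$ is independent, and each vertex has exactly $\sigma|U|$ neighbors in every other side;
\item the edges of $R$ are partitioned into induced subgraphs $R_x$, $x\in U$, each consisting of $\sigma|U|$ vertex-disjoint $k$-cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\lceil3/\alpha\rceil$, $z=\lfloor n^{(1-(t+1)\alpha)/r}/k\rfloor$ and $U=\mathbb Z_{kz}^r$. Let $S\subseteq[z]^r$ be a largest set of vectors with a common Euclidean norm. Then $|S|\ge z^r/(rz^2)$, so $\sigma=|S|/|U|\ge 1/(rk^rz^2)\ge n^{-\alpha}$.

For $a<a'$, join $(a,u)$ to $(a',u')$ when $u'-u=(a'-a)y$ for some $y\in S$. For each $a\in[k]$, the map $y\mapsto ay$ from $S$ to $U$ is injective, which gives (i).

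Let $R_x$ consist of the cliques $\{(a,x+ay):a\in[k]\}$ for $y\in S$. These cliques are vertex-disjoint. Each edge determines $y$ and then $x$, so the $R_x$ partition the edges. Finally, suppose that $(a,x+ay)$ and $(a',x+a'y')$ are adjacent, with $a<a'$. Then $a'y'=ay+(a'-a)y''$ in $U$ for some $y''\in S$. Both sides have entries in $[kz]$, so the equality holds over the integers. Thus $y'$ is a proper convex combination of $y$ and $y''$. All three lie on a sphere, so $y=y'=y''$. Hence $R_x$ is induced.
\end{proof}

\noindent\textbf{Construction.} We define sets $V=V_1\supseteq\dots\supseteq V_{t+1}$, where $V_j$ is partitioned into \emph{level-$j$ groups} of $k^{j-1}$ vertices. The level-$1$ groups are singletons. For $j=1,\dots,t$:
\begin{enumerate}
\item Give each level-$j$ group an independent uniform \emph{label} from $V(R)$.
\item Choose $x_j\in U$ uniformly.
\item For each clique of $R_{x_j}$, repeatedly take $k$ unused groups that carry the $k$ labels of the clique and merge them into a level-$(j+1)$ group, for as long as this is possible. Ties are broken by a fixed rule.
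\end{enumerate}
Each level-$(t+1)$ group gets an independent uniform label from $[k]$. Two such labels are adjacent if they differ, and each is its own side. A vertex inherits the labels of its groups. Let $h_j$ be the probability that a uniform level-$j$ label is adjacent to a given one. By Lemma~\ref{lem:host}, it does not depend on the given label, and $1/h_j\le K:=2n^\alpha$.

Independently, give each vertex $v$ uniform bits $\beta_2(v),\dots,\beta_{t+1}(v)$, and give each pair of vertices a uniform \emph{type} in $[t+1]$. A pair of type $j$ is \emph{real} if its ends lie in two different level-$j$ groups, and is a \emph{decoy} otherwise. There are no decoys of type $1$. The \emph{weight} of a pair $uv$ of type $j$ is
\[
 w(uv)=\begin{cases}
 1/h_j&\text{if $uv$ is real and the level-$j$ labels of $u,v$ are adjacent},\\
 2&\text{if $uv$ is a decoy and }\beta_j(u)\ne\beta_j(v),\\
 0&\text{otherwise}.
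 \end{cases}
\]
Finally, let
\[
 \Delta=n^{1/t-8\alpha},\qquad p_j=n^{-(t+4)\alpha}\Delta^{-(j-1)},\qquad\text{so that}\qquad p_{t+1}=n^{-1+(7t-4)\alpha}.
\]
Each pair $e$ of type $j$ becomes an edge of $G$ independently with probability $p_jw(e)$. Edges get independent uniform times, so given $G$ the order is uniformly random.

A real pair of type $j\le t$ is \emph{special} if its two level-$j$ labels form an edge of $R_{x_j}$.

\begin{lemma}[Group sizes]\label{lem:sizes}
With high probability, for every $j\le t$, each level-$j$ label is carried by at most $2|V_j|/(k|U|)$ vertices, and $|V_{j+1}|\ge(\sigma/2)^jn$.
\end{lemma}

\begin{proof}
Suppose $|V_j|\ge(\sigma/2)^{j-1}n$. The expected number of groups with a given label is $|V_j|/(k^j|U|)=\Omega(n^{2\alpha})$. With high probability, all these numbers are within a factor $2$ of their expectation. This gives the first claim. Each of the $\sigma|U|$ cliques of $R_{x_j}$ then yields at least $|V_j|/(2k^j|U|)$ new groups of size $k^j$. Hence $|V_{j+1}|\ge\sigma|V_j|/2$.
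\end{proof}

\begin{lemma}[Colorability]\label{lem:colorable}
With high probability, $\chi(G)\le q$.
\end{lemma}

\begin{proof}
Condition on labels that satisfy Lemma~\ref{lem:sizes}. Each vertex lies in $O(n/|U|)=O(n^{(t+1)\alpha})$ special pairs, and each of them is an edge with probability at most $p_1K=2n^{-(t+3)\alpha}$. So a vertex has $O(n^{-2\alpha})$ special edges in expectation, and has $\lceil1/\alpha\rceil$ or more with probability $O(n^{-2})$. With high probability, the graph of special edges therefore has a proper coloring $\xi$ with $\lceil1/\alpha\rceil$ colors.

The \emph{depth} of $v$ is the largest $j$ with $v\in V_j$. Color $v$ by its $t$ bits, its depth, the side of its label at that depth, and $\xi(v)$. This uses at most $Ck\le q$ colors.

The ends of a decoy edge differ in a bit. The ends of a real edge of type $j$ have depth at least $j$. If both have depth $j$, their sides differ. If exactly one has depth $j$, their depths differ. Otherwise both labels are vertices of $R_{x_j}$. As $R_{x_j}$ is induced, the edge is special, and $\xi$ separates its ends.
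\end{proof}

\begin{lemma}[Monochromatic special pairs]\label{lem:many}
There is $b=\Omega(n^{1-t\alpha})$ such that the following holds with high probability. Every proper coloring of $G$ with fewer than $k^{t+1}$ colors makes at least $b$ special pairs of one type monochromatic.
\end{lemma}

\begin{proof}
For any two vertices of a level-$(t+1)$ group, there is a unique $j\le t$ at which their level-$j$ groups were distinct and were merged. Call the group \emph{complete} if each of its pairs has this $j$ as its type. All pairs inside a complete group are special.

The types are independent of the groups and labels. So the level-$(t+1)$ groups are complete independently, each with constant probability. By Lemma~\ref{lem:sizes} and a Chernoff bound, there is $g=\Omega(n^{1-t\alpha})$ such that, with high probability, each label $a\in[k]$ is carried by at least $g$ complete groups. Put $b=g/(2t)$ and $u=g/(4k^{t+1})$.

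Condition on the groups and labels. Two vertices with different level-$(t+1)$ labels are joined with probability at least $p_{t+1}/(t+1)$, independently over pairs. Since $u^2p_{t+1}=\Omega(n^{1+\alpha})$, a union bound over at most $4^n$ pairs of sets gives the following with high probability:
\begin{quote}
$(*)$ For labels $a\ne a'$ in $[k]$, any $u$ or more vertices with label $a$ and any $u$ or more vertices with label $a'$ have an edge between them.
\end{quote}

Now take a proper coloring with fewer than $k^{t+1}$ colors, and suppose that each type has fewer than $b$ monochromatic special pairs. Then each label $a\in[k]$ is carried by at least $g/2$ complete groups whose $k^t$ vertices all have different colors.

Call a color \emph{popular for $a$} if it appears on at least $u$ vertices with label $a$. The other colors cover fewer than $g/4$ vertices with label $a$. Hence one of these $g/2$ groups uses only popular colors, so at least $k^t$ colors are popular for $a$. By $(*)$, no color is popular for two labels. The coloring therefore uses at least $k^{t+1}$ colors, a contradiction.
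\end{proof}

The next lemma is the reason for the decoys.

\begin{lemma}[Early edges reveal nothing]\label{lem:hide}
Let $2\le i\le t+1$ and $0<\gamma\le1$, and suppose $p:=\gamma p_i\le n^{-1-2\alpha}$. Fix the types and the level-$i$ groups, but not the level-$i$ labels or the bits $\beta_i$. Let $P$ be the distribution of the set of edges of type $i$ with time at most $\gamma$. Let $P_0$ be the distribution that includes each pair of type $i$ independently with probability $p$. Then the total variation distance between $P$ and $P_0$ is $o(1)$, uniformly over the fixed data.
\end{lemma}

\begin{proof}
The \emph{blocks} are the level-$i$ groups and the singletons outside $V_i$. Each has at most $k^t$ vertices. Call a set $F$ of pairs of type $i$ \emph{tame} if contracting every block turns $F$ into a forest, with no loops or parallel edges. For tame $F$ we have
\begin{equation}\label{eq:tame}
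 \E\prod_{e\in F}w(e)=1 .
\end{equation}
Indeed, take a block that meets exactly one pair $e\in F$, and fix all labels and bits outside it. Whether $e$ is real or a decoy, $w(e)$ has conditional mean $1$, and the other factors are fixed. Remove $e$ and repeat.

Fix a tame $F$. Call a pair \emph{close} if its ends lie in the same component of the contracted forest, and let $N(F)$ be the number of close pairs. By \eqref{eq:tame}, reweighting the labels and bits by $\prod_{e\in F}w(e)$ gives a probability measure. Write $\E'$ for its expectation. If $e$ is not close, then $F\cup\{e\}$ is tame, so $\E'w(e)=1$. In every case $w(e)\le K$.

Let $M$ be the number of pairs of type $i$ outside $F$. Jensen's inequality and the bound $\ln(1-y)\ge-y-y^2$ for $0\le y\le1/2$ give
\[
 P(F)=p^{|F|}\,\E'\prod_{e\notin F}\bigl(1-pw(e)\bigr)
 \ge p^{|F|}\exp\bigl(-pM-pKN(F)-(npK)^2\bigr).
\]
Since $P_0(F)\le p^{|F|}e^{-pM}$, we get $P(F)/P_0(F)\ge1-pKN(F)-(npK)^2$. The total variation distance is thus at most
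\begin{equation}\label{eq:tv}
 P_0[F\text{ is not tame}]+pK\,\E_{P_0}N(F)+(npK)^2 ,
\end{equation}
where $N(F)$ is defined through components in the same way for all $F$.

Put $\eta=k^tnp=o(1)$, and contract the blocks of a sample from $P_0$. The expected number of cycles of length $r\ge1$ is at most $\eta^r$, so the first term of \eqref{eq:tv} is $o(1)$. The expected number of paths of length $r$ from a given block is also at most $\eta^r$, so $\E_{P_0}N(F)=O(n)$. As $npK\le2n^{-\alpha}$, the other two terms are $o(1)$ as well.
\end{proof}

\begin{lemma}[Forgotten pairs]\label{lem:forget}
Suppose an algorithm uses $s\le n^{1+1/t-\varepsilon}$ bits and outputs a coloring $\psi$. Fix $j\in[t]$, and let $B$ be the set of special pairs of type $j$ that are monochromatic under $\psi$. The probability that $|B|\ge b$ and no pair of $B$ is an edge is $o(1)$.
\end{lemma}

\begin{proof}
Put $\gamma=n^{-1-2\alpha}/p_{j+1}\le1$. Call an edge \emph{early} if its time is at most $\gamma$, and \emph{late} otherwise. Let $D_i$ consist of the types of all pairs together with all random choices of levels $1,\dots,i$: the labels, bits and indices $x_1,\dots,x_i$, and the edges of these types with their times. Let $Y_i$ be the early edges of type $i$ with their times, and let $Y=(Y_{j+1},\dots,Y_{t+1})$.

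\medskip\noindent\emph{Step 1: making $Y$ independent of $x_j$.}
For $i>j$, the data $D_{i-1}$ determine the level-$i$ groups as well as $D_j$ and $Y_{j+1},\dots,Y_{i-1}$. Also, the times of early edges are independent and uniform on $[0,\gamma]$. By Lemma~\ref{lem:hide}, the law of $Y_i$ given $D_{i-1}$ is within $o(1)$ of a law that depends only on the types. Apply this for $i=j+1,\dots,t+1$ in turn. The law of $Y$ given $D_j$ is then within $o(1)$ of a law $\nu$ that depends only on the types.

At the cost of $o(1)$ in every probability, we may therefore generate the stream as follows. Draw $D_j$, and draw $Y$ from $\nu$. Then draw the late edges of types above $j$ from their original conditional law given $D_j$ and $Y$. (If $Y$ is impossible given $D_j$, add no such edges.) This last law depends on $D_j$ only through the types and the level-$(j+1)$ groups.

\medskip\noindent\emph{Step 2: the memory says little about the special pairs.}
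For $x\in U$, let $X_x$ be the early real edges of type $j$ whose labels form an edge of $R_x$, with their times. Let $\Xi$ consist of the algorithm's random string, $Y$, and everything in $D_j$ except $x_j$ and the $X_x$. The edges of type $j$ are drawn without reference to $x_j$. So, given $\Xi$, the index $x_j$ and all the $X_x$ are mutually independent, and $x_j$ is uniform.

Let $\Pi$ be the memory state after the last early edge, together with the number of early edges. It is a function of $\Xi$ and the $X_x$. By (P1),
\[
 I(X_{x_j};\Pi\mid\Xi,x_j)=\frac1{|U|}\sum_{x\in U}I(X_x;\Pi\mid\Xi)\le\frac{s+2\log n}{|U|}.
\]
Given $\Xi$ and $x_j$, the late edges of types above $j$ are independent of $(X_{x_j},\Pi)$, and together with $\Pi$ they determine $B$. Hence $I(X_{x_j};B\mid\Xi,x_j)$ obeys the same bound.

\medskip\noindent\emph{Step 3: avoiding the early edges is unlikely.}
Keep $\Xi$, $x_j$ and $B$, and replace $X_{x_j}$ by an independent copy drawn given $\Xi$ and $x_j$. The divergence of the original joint law from the new one is $I(X_{x_j};B\mid\Xi,x_j)$. In the new law, each pair of $B$ that is not a late edge is an early edge independently with probability at least $\gamma p_j$. So the event in the lemma has probability at most $e^{-y}$ in the new law, where
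\[
 y=\gamma p_jb=n^{-1-2\alpha}\Delta\, b=\Omega\bigl(n^{1/t-(t+10)\alpha}\bigr).
\]
Note that $y\to\infty$ and $y|U|=\Omega(n^{1+1/t-(2t+11)\alpha})=\Omega(n^{1+1/t-\varepsilon+\alpha})$. By (P2), the event has probability at most
\[
 \frac{s+2\log n}{y|U|}+\frac{\ln2}{y}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose an algorithm as in the theorem uses at most $n^{1+1/t-\varepsilon}$ bits. By Lemma~\ref{lem:colorable}, it outputs a proper coloring of our random graph with fewer than $k^{t+1}$ colors with probability at least $2/3-o(1)$. By Lemma~\ref{lem:many}, with probability at least $2/3-o(1)$ some type then has at least $b$ monochromatic special pairs, none of which is an edge. Lemma~\ref{lem:forget} and a union bound over the $t$ types show that this has probability $o(1)$, a contradiction.
\end{proof}

Since $q^t<\lfloor q/C\rfloor^{t+1}$ for large $q$, combining this with Lemma~\ref{lem:asy} gives the following.

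\begin{corollary}
Fix $t\ge1$ and $\varepsilon>0$. For every sufficiently large fixed $q$, the space needed to find a proper $q^t$-coloring of a $q$-colorable graph in a random-order stream lies between $n^{1+1/t-\varepsilon}$ and $\Ot(n^{1+1/t})$.
\end{corollary}

\section{$\chi(G)\le q$ vs $\chi(G)>q^t$ Coloring}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Fix $q\ge2$, and let $t\ge3$ be an integer that may depend on $n$. There is a one-pass random-order algorithm using
\[
 \Ot\bigl(n^{1+1/(2^{t-1}-1)}\bigr)
\]
bits in the worst case that always accepts if $\chi(G)\le q$, and rejects with probability at least $9/10$ if $\chi(G)>q^t$.
\end{theorem}

As in \cite{ASY}, we compute a sequence of $q$-colorings, each of which filters out most of the remaining edges. The difference is that we sample vertices instead of edges. We color the edges seen among a random set of \emph{anchors} of density $\rho$, and extend this to a coloring of $V$ with only $\Ot(n/\rho)$ monochromatic edges. With memory $M$, an edge sample reduces $m$ edges to about $nm/M$, whereas anchors reduce them to about $n\sqrt{m/M}$. The price is that the first $1\%$ of the stream goes unchecked, which costs one extra factor of $q$ in the gap.

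The extension step uses the container method of Kleitman and Winston \cite{KW}. Extending colorings from vertex samples goes back to colorability testing \cite{GGR,AK}, and the use of containers at every degree scale follows Blais and Seth \cite{BS}. We build the containers in batches, as in parallel set cover \cite{BRS}. The same recurrence for the number of edges appears in multi-pass greedy algorithms \cite{ACGMW}.

We may assume $t\le\lceil\log\log n\rceil+1$, because at that value the bound is already $\Ot(n)$. Let
\[
 \ell=\lceil\log n\rceil,\qquad\kappa=1000\ell,\qquad\lambda=\frac1{2000qt\ell^2},\qquad a=\kappa/\lambda .
\]

The algorithm divides an initial part of the time interval, called the \emph{prefix}, into consecutive \emph{segments}. There are at most $20qt\ell^2$ segments, each with a \emph{nominal length} of at most $\lambda$ that is fixed in advance. Their actual lengths are $\theta$ times the nominal ones, for some unknown $\theta\in(1/2,1]$. The prefix thus has length at most $1/100$. When a segment of nominal length $\lambda'$ begins, each unread edge falls in it independently with a probability in $[\lambda'/2,2\lambda']$. For now we assume that the algorithm is told where each segment ends. Section~\ref{sec:space} removes this assumption.

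\subsection{One round}

Condition on everything before the round. Let $F$ be the set of unread edges that are monochromatic under the colorings from all earlier rounds. The algorithm recognizes these edges on arrival and ignores all others. Let $F^*\subseteq F$ be those still unread when the round ends. Write $d^*(v,X)$ for the number of edges of $F^*$ from $v$ to a set $X$.

For $X\subseteq V$ and $B\ge a$, the procedure $\Test(X,B)$ uses one segment of nominal length $\kappa/B$. It keeps an arriving edge of $F$ if the edge joins some vertex $v$ to $X$ and fewer than $\kappa$ edges from $v$ to $X$ have been kept in this segment. So it keeps at most $\kappa n$ edges. A vertex $v$ \emph{passes} if at least $\kappa$ edges from $v$ to $X$ are kept, and \emph{fails} otherwise.

\medskip\noindent\textbf{Construction.} A round with parameter $\rho\in(0,1]$ goes as follows.
\begin{enumerate}
\item Put each vertex in the anchor set $A$ independently with probability $\rho$. Let $\Gamma$ be the edges of $F$ in a segment of nominal length $\lambda$, and keep $H=\Gamma[A]$. If $H$ is not $q$-colorable, halt and reject. Otherwise fix a proper $q$-coloring of $H$, with color classes $I_1,\dots,I_q$ partitioning $A$. Set $T_c=\emptyset$ and $Z_c=V$ for all $c\in[q]$.
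\item For each \emph{scale} $B$, meaning each power of two in $[a,2n)$, in decreasing order, and for each $c\in[q]$:
\begin{enumerate}
\item Set $X=I_c$. For $p=2^{-\ell},2^{-\ell+1},\dots,1$:
\begin{enumerate}
\item add each vertex of $X$ to $T_c$ independently with probability $p$;
\item let $Y$ be the set of vertices that fail $\Test(T_c,512a)$;
\item delete from $X$ the vertices that fail $\Test(Y,B)$.
\end{enumerate}
\item Delete from $Z_c$ the vertices that pass $\Test(T_c,8a)$.
\item Run $\Test(Z_c,64B)$. A vertex of $Z_c$ that fails it \emph{accepts $c$ at scale $B$}.
\end{enumerate}
\item Let $B(v)$ be the smallest scale at which $v$ accepts a color, and let $\varphi(v)$ be a color that it accepts there. If $v$ never accepts a color, set $\varphi(v)=1$.
\end{enumerate}
The round uses at most $1+q(\ell+1)(2\ell+4)\le20q\ell^2$ segments. Write $T_c^B$ and $Z_c^B$ for the values of $T_c$ and $Z_c$ after scale $B$. As $B$ decreases, $T_c^B$ grows and $Z_c^B$ shrinks.

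The four lemmas below hold with probability $1-O(1/n)$, and each proof assumes the conclusions of the earlier ones. They concern a round that does not reject.

\begin{lemma}[Tests]\label{lem:test}
In every call $\Test(X,B)$, a vertex $v$ that passes has $d^*(v,X)\ge B/8$, and a vertex $v$ that fails has $d^*(v,X)<8B$.
\end{lemma}

\begin{proof}
The set $X$ is determined before the segment begins. Let $x$ be the number of unread edges of $F$ from $v$ to $X$ at that moment. Each falls in the segment with a probability in $[\kappa/(2B),2\kappa/B]$, and lies in $F^*$ with probability at least $0.99$. By Chernoff bounds, each of the following holds with probability $1-O(n^{-10})$. If $x>4B$, then $v$ passes. If $x<B/4$, then $v$ fails. If $x\ge B/4$, then $d^*(v,X)\ge x/2$. Since $d^*(v,X)\le x$, a union bound finishes the proof.
\end{proof}

For $T\subseteq V$, define
\[
 Z^-(T)=\{u:d^*(u,T)<a\},\qquad Z^+(T)=\{u:d^*(u,T)<64a\}.
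\]
Both sets shrink as $T$ grows. Lemma~\ref{lem:test} and induction over the scales give
\begin{equation}\label{eq:sandwich}
 Z^-(T_c^B)\subseteq Z_c^B\subseteq Z^+(T_c^B).
\end{equation}

\begin{lemma}[Small fingerprints]\label{lem:finger}
For every scale $B$ and color $c$, we have $|T_c^B|=O(\ell an/B)$. Moreover, every $v\in I_c\setminus T_c^B$ satisfies $d^*(v,Z^+(T_c^B))<8B$.
\end{lemma}

\begin{proof}
When $p=1$, all of $X$ is added to $T_c$. So a vertex $v\in I_c\setminus T_c^B$ was deleted from $X$ earlier, and then $d^*(v,Y)<8B$ for the set $Y$ of that step. By Lemma~\ref{lem:test}, this $Y$ contains $Z^+(T_c)$ for the current $T_c\subseteq T_c^B$. Hence it contains $Z^+(T_c^B)$, which proves the second claim.

For the first claim, consider the step with probability $p$. Its coins are independent of $F^*$ and of the past. With probability $1-O(n^{-10})$, every vertex $u$ with $d^*(u,X)\ge2^{13}a/p$ has $d^*(u,T_c)\ge2^{12}a$ after the sampling, and so $u\notin Y$. Therefore
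\[
 \sum_{v\in X}d^*(v,Y)=\sum_{u\in Y}d^*(u,X)\le2^{13}an/p .
\]
Every vertex that stays in $X$ has $d^*(v,Y)\ge B/8$, so at most $2^{16}an/(pB)$ vertices stay. The next step samples with probability $2p$, and so adds $O(an/B)$ vertices in expectation. The first step adds at most one vertex in expectation.

Since $an/B\ge\kappa$, Chernoff bounds show that every step adds $O(an/B)$ vertices. Summing over the $\ell+1$ steps, and over the scales that are at least $B$, proves the claim.
\end{proof}

\begin{lemma}[Most vertices accept]\label{lem:accept}
For every scale $B$, all but $O(\ell^2an/(\rho B))$ vertices accept some color at scale $B$.
\end{lemma}

\begin{proof}
For a tuple $\mathbf T=(T_1,\dots,T_q)$ of vertex sets, call a vertex $v$ \emph{good} if some $c$ satisfies
\[
 v\in Z^-(T_c)\qquad\text{and}\qquad d^*(v,Z^+(T_c))<8B .
\]
Let $\mathrm{Bad}(\mathbf T,B)$ be the set of all other vertices. By \eqref{eq:sandwich} and Lemma~\ref{lem:test}, a vertex that is good for $\mathbf T^B=(T_1^B,\dots,T_q^B)$ accepts a color at scale $B$. So it suffices to bound $|\mathrm{Bad}(\mathbf T^B,B)|$. We use two union bounds.

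First, for every $T\subseteq V$, at most $|T|$ vertices outside $T$ have at least $a$ edges of $F$ to $T$ but no edge of $\Gamma$ to $T$. To see this, fix $T$ of size $s\ge1$. Each vertex outside $T$ has this property with probability at most $(1-\lambda/2)^a\le n^{-10}$, and these events involve disjoint sets of edges. So $s+1$ of them occur with probability at most $n^{-9(s+1)}$. There are at most $n^s$ choices of $T$.

Now $I_c$ is independent in $\Gamma$ and contains $T_c^B$. Hence all but $|T_c^B|$ vertices of $I_c\setminus T_c^B$ lie in $Z^-(T_c^B)$, and by Lemma~\ref{lem:finger} these vertices are good. Thus
\begin{equation}\label{eq:badanchors}
 |A\cap\mathrm{Bad}(\mathbf T^B,B)|\le2\sum_c|T_c^B| .
\end{equation}

Second, the set $\mathrm{Bad}(\mathbf T,B)$ depends only on $F^*$, $\mathbf T$ and $B$, and $A$ is independent of $F^*$. Fix $s\ge1$ and a tuple $\mathbf T$ of total size at most $s$. If $|\mathrm{Bad}(\mathbf T,B)|\ge100s\ell/\rho$, then this set contains at most $2s$ anchors with probability at most $n^{-12s}$. There are at most $(qn+1)^s\le n^{3s}$ such tuples. So, with probability $1-O(1/n)$, this happens for no choice of $s$, $\mathbf T$ and $B$.

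Apply this to $\mathbf T^B$ with $s=O(\ell an/B)$, as given by Lemma~\ref{lem:finger}. By \eqref{eq:badanchors}, we get $|\mathrm{Bad}(\mathbf T^B,B)|<100s\ell/\rho$.
\end{proof}

\begin{lemma}[Few monochromatic edges]\label{lem:round}
At most $O(\ell^3an/\rho)=\Ot(n/\rho)$ edges of $F^*$ are monochromatic under $\varphi$.
\end{lemma}

\begin{proof}
The largest scale is at least $n$. By Lemma~\ref{lem:accept}, only $O(\ell^2a/\rho)$ vertices never accept a color, and they meet $O(\ell^2an/\rho)$ edges.

Consider any other edge $uv\in F^*$ with $\varphi(u)=\varphi(v)=c$, named so that $B(u)\le B(v)$, and charge it to $v$. Since $u\in Z_c^{B(u)}\subseteq Z_c^{B(v)}$, the total charge to $v$ is at most $d^*(v,Z_c^{B(v)})$. This is less than $512B(v)$ by Lemma~\ref{lem:test}.

The vertices at the smallest scale receive $O(an)$ charges in total. For any other scale $B$, a vertex with $B(v)=B$ accepts no color at scale $B/2$. By Lemma~\ref{lem:accept} there are $O(\ell^2an/(\rho B))$ such vertices, and they receive $O(\ell^2an/\rho)$ charges. Summing over the scales proves the lemma.
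\end{proof}

\subsection{The algorithm}

Let $\mu=1/(2^{t-1}-1)$ and $e_j=(2^{t-1-j}-1)\mu$ for $0\le j\le t-2$. Then
\[
 e_0=1,\qquad e_{j-1}=2e_j+\mu,\qquad e_{t-2}=\mu .
\]
For $j=1,\dots,t-2$, run a round with $\rho=n^{-e_j}$ to obtain a coloring $\varphi_j$. These rounds make up the prefix. Let $\psi$ be the product of the $\varphi_j$. After the prefix, keep every edge that is monochromatic under $\psi$. At the end, reject if the graph of all kept edges is not $q$-colorable, and accept otherwise.

The algorithm rejects only when it holds a subgraph of $G$ that is not $q$-colorable. So it always accepts if $\chi(G)\le q$.

\begin{lemma}\label{lem:sound}
If $\chi(G)>q^t$, the algorithm accepts with probability at most $1/100$.
\end{lemma}

\begin{proof}
Condition on the algorithm's coins and on the edges kept during the prefix, with their times. We may assume that no round has rejected. These data determine $\psi$. Let $G'$ be the graph of all edges of $G$ that are monochromatic under $\psi$. Since $\chi(G)\le q^{t-2}\chi(G')$, we have $\chi(G')>q^2$.

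Whether an edge is kept depends only on the edge, its segment, the coins, and the previously kept edges with their segments. So for each remaining edge $e$, the data determine the set $J_e$ of prefix times at which $e$ would have been kept. By induction over the stream, the run produces these data exactly when the kept edges have their stated times and every remaining edge $e$ has a time outside $J_e$.

Conditionally, the times of the remaining edges are therefore independent, and the time of $e$ is uniform on $[0,1]\setminus J_e$. In particular, each remaining edge lies in the prefix independently with probability at most $1/100$. Let $P$ be the set of those that do. The algorithm keeps all of $G'-P$.

Split the edges of $G'$ into $P_1,\dots,P_{100}$ independently and uniformly, coupled so that $P\cap E(G')\subseteq P_1$. If $G'-P_i$ and $G'-P_j$ were both $q$-colorable for some $i\ne j$, the product of the two colorings would give $\chi(G')\le q^2$. So at most one index $i$ has $\chi(G'-P_i)\le q$. By symmetry, this is the index $1$ with probability at most $1/100$. Acceptance implies $\chi(G'-P_1)\le q$, and the lemma follows.
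\end{proof}

\subsection{Space Complexity}\label{sec:space}

Let $F_j$ be the set $F$ of round $j$, and let $F_{t-1}$ be the set of edges kept after the prefix. We have $|F_1|\le n^2$. By Lemma~\ref{lem:round}, with high probability $|F_{j+1}|=\Ot(n^{1+e_j})$ for all $j\le t-2$. Given the past, the graph $H$ of round $j$ then has expected size at most
\[
 n^{-2e_j}|F_j|=\Ot(n^{1+e_{j-1}-2e_j})=\Ot(n^{1+\mu}).
\]
By Markov's inequality, with probability at least $99/100$ none of these graphs exceeds $100t$ times this bound. Also $|F_{t-1}|=\Ot(n^{1+\mu})$. The tests, vertex sets and colorings take $\Ot(n)$ bits. We cap the memory at $\Ot(n^{1+\mu})$ bits and accept on overflow. This adds at most $1/100+o(1)$ to the probability of a false acceptance.

It remains to implement the segments without access to the times. Let $m\ge1$ be the number of edges. Run one capped copy of the algorithm for each power of two $\widehat m\le n^2$, and reject if any copy rejects. In the copy for $\widehat m$, a segment of nominal length $\lambda'$ consists of the next $\mathrm{Poisson}(\lambda'\widehat m)$ edges. No copy ever rejects a $q$-colorable graph.

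Consider the copy with $m/2<\widehat m\le m$, and put $\theta=\widehat m/m$. Let $\Lambda\le1/100$ be the total nominal length. In this copy the prefix has $\mathrm{Poisson}(\theta\Lambda m)$ edges, whereas in the model analyzed above it has $\mathrm{Bin}(m,\theta\Lambda)$ edges. Given this total, the segment sizes have the same multinomial law in both cases. By (P3), the two executions differ by at most $1/100$ in total variation distance. Sampling all random variables to inverse-polynomial precision adds a further $o(1)$.

A graph with $\chi(G)>q^t$ is thus accepted with probability at most $3/100+o(1)$. The $O(\log n)$ copies use $\Ot(n^{1+\mu})$ bits in total. This proves Theorem~\ref{thm:upper}. Taking $t=\lceil\log\log n\rceil+1$ gives the following.

\begin{corollary}
For every fixed $q\ge2$, a one-pass random-order algorithm using $\Ot(n)$ bits distinguishes
\[
 \chi(G)\le q\qquad\text{from}\qquad\chi(G)>q^2(\log n)^{\log q}
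\]
with probability at least $9/10$.
\end{corollary}

\appendix

\section{Proof of the Repeated-Sparsification Bound}\label{app:asy}

\begin{proof}[Proof of Lemma~\ref{lem:asy}]
Let $M=\lceil2n^{1+1/t}\ln q\rceil$. The algorithm has $t$ phases. In phase $j$, it keeps the arriving edges that are monochromatic under all of $\varphi_1,\dots,\varphi_{j-1}$, until it has kept $M$ of them or the stream ends. It then lets $\varphi_j$ be a proper $q$-coloring of the kept edges. Every edge read in phase $j$ is properly colored by one of $\varphi_1,\dots,\varphi_j$. So the product of the $t$ colorings is proper, provided that phase $t$ reaches the end of the stream.

Let $F_j$ be the set of unread edges that are monochromatic under all of $\varphi_1,\dots,\varphi_{j-1}$ when phase $j$ begins. If $|F_j|<M$, phase $j$ reaches the end of the stream. Otherwise, the kept edges form a uniform $M$-subset of $F_j$. A fixed coloring that makes more than an $n^{-1/t}$ fraction of $F_j$ monochromatic is proper on this subset with probability at most $\exp(-Mn^{-1/t})\le q^{-2n}$. A union bound over the $q^n$ colorings gives $|F_{j+1}|\le n^{-1/t}|F_j|$ with probability at least $1-q^{-n}$. With high probability, therefore, $|F_t|\le n^{1+1/t}/2<M$.
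\end{proof}

\end{document}
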